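\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\oP}{o_{\mathbb P}}

\begin{document}

\begin{center}
{\Large\bf Multiplicative processes repelled from zero by their own mean:
selected power laws and their exact truncation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sornette and Cont showed that a multiplicative process which drifts towards
zero, and is repelled from it at a prescribed scale, has a power law tail whose
exponent solves $\av{\lambda^\mu}=1$. We remove both the prescribed scale and
the drift condition. Following Levy and Solomon, we let $N$ processes be
repelled from a fraction $c$ of their own mean. For a general monotone
repulsion, we prove the following about the stationary state as $N\to\infty$.
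1) For fixed $c$, the system selects a unique growth factor $R$. All $N$
relative sizes are simultaneously close to independent variables whose tail
exponent $\mu>1$ solves $\av{\lambda^\mu}=R^\mu$. 2) A relative size exceeds a
large value $u$ with probability $Cu^{-\mu}[\Theta(u/N)+o(1)]$, uniformly up to
the largest possible value $u=N$. We determine the truncation function $\Theta$.
3) If $c\to0$ and $\log N/\log(N/c)\to\mu\in(0,1]$, the ranked sizes follow an
exact power law with this exponent, independently of the law of $\lambda$. This
proves, for parallel updating, a formula proposed by Malcai, Biham and Solomon,
and includes Zipf's law. 4) For $\mu<1$, the shares of the total converge to a
Poisson--Dirichlet distribution.
\end{abstract}

\section{Introduction}

Random proportional growth is a standard explanation of the power laws seen in
the sizes of cities, firms and fortunes. It produces a steady state only if
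something keeps the small sizes from vanishing. Sornette and Cont \cite{SC}
considered the recursion
\begin{equation}\label{one}
w_{t+1}=e^{f}\lambda_t w_t ,
\end{equation}
where the $\lambda_t>0$ are independent and identically distributed (i.i.d.)
and $f$ is a repulsion from zero that disappears at large $w_t$. Their main
result is that, when $\av{\log\lambda}<0$, the stationary distribution has a
power law tail with exponent given by $\av{\lambda^\mu}=1$. Rigorous versions
are due to Kesten \cite{Kesten} and Goldie \cite{Goldie}. The theory now covers
slowly decaying repulsions \cite{BK,DKW} and recursions in a fixed higher
dimension \cite{BDM}.

In these results the scale of the repulsion is given from outside. In the
model of Levy and Solomon \cite{LS}, which motivated \cite{SC}, it is a
fraction of the mean size of a population. We study this situation in the form
\begin{equation}\label{model}
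w_i(t+1)=F\big(\lambda_i(t)w_i(t),\,cW_t\big),\qquad
W_t=\frac1N\sum_{i=1}^N w_i(t).
\end{equation}
The choice $F(a,b)=\max(a,b)$ is the reflecting barrier, and $F(a,b)=a+b$ gives
coupled Kesten variables. The system (\ref{model}) is scale invariant, so one
studies the relative sizes $y_i=w_i/W$. They are bounded by $N$. At fixed $N$
there is thus no tail to which the above theorems could apply. A frame growing
exponentially in time is allowed in \cite{SC}, but the frame that the system
selects is not determined there.

Earlier treatments mostly replace the mean by a deterministic quantity, which
amounts to sending $N\to\infty$ before $t\to\infty$. This is done by Gabaix
\cite{Gabaix} for the barrier, and by Bouchaud and M\'ezard \cite{BM} for
additive coupling. Malcai, Biham and Solomon \cite{MBS} kept $N$ finite. They
postulated a pure power law on $[c,N]$, fixed its exponent from $\av y=1$, and
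compared the outcome with simulations. They obtained
\begin{equation}\label{MBS}
\mu\simeq\frac1{1-c}\quad(c\ \text{fixed}),\qquad\qquad
\mu\simeq\frac{\log N}{\log(N/c)}\quad(c\ \text{very small}).
\end{equation}
Finite-$N$ localization for additive coupling has recently been analysed
through an analogy with the random energy model \cite{BBL}. We know of no proof
of such statements for the stationary state of (\ref{model}).

It helps to picture the $\log w_i$ as random walkers above a common barrier
which they carry along. Two regimes can be expected.

$\bullet$ If $c$ is fixed, the repulsion feeds the mean, which grows faster than
$\av\lambda^t$. Seen from the barrier, each walker then has a negative drift,
whatever the sign of $\av{\log\lambda}$. A walker whose relative size reaches
order $N$ raises the mean, hence the barrier, hence all the others. This
feedback truncates the power law.

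$\bullet$ If $c$ is very small, the mean is carried by a few leaders. The
walkers occupy an interval of length $\log(N/c)$ between the barrier and the
leader. An exponential profile $e^{-\mu x}$ holding $N$ walkers fits this
interval when $\mu\log(N/c)=\log N$.

Theorems \ref{t1} and \ref{t2} make the first picture exact, and Theorem
\ref{t3} the second. The second formula in (\ref{MBS}) turns out to be correct.
The first formula and the sharp cut at $N$ are only approximations.

\section{Random walks above a self-generated barrier}

Brackets denote expectation. The $\lambda_i(t)$ are i.i.d.\ copies of
$\lambda>0$, and we assume throughout:
\begin{itemize}
\item[(H1)] $\log\lambda$ is integrable and is not supported by an arithmetic
progression, and $\av{\lambda^q}<\infty$ for all $q>0$.
\item[(H2)] $F:[0,\infty)^2\to[0,\infty)$ is homogeneous of degree one, is
nondecreasing and 1-Lipschitz in each argument, and $F(1,0)=F(0,1)=1$.
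\end{itemize}
Thus $\max(a,b)\le F(a,b)\le a+b$, and $G(a,b)=F(a,b)-a$ is nonincreasing in
$a$. Every $\ell^p$ norm satisfies (H2).

With $R_t=W_{t+1}/W_t$, the relative sizes obey
\begin{equation}\label{ychain}
y_i(t+1)=F\big(\lambda_i(t)y_i(t),c\big)/R_t .
\end{equation}
This is a Feller chain on the compact set $\{y\ge0,\ \sum_i y_i=N\}$, so it has
a stationary law. For each $N$ we take any stationary law, and make it
exchangeable by relabelling the walkers at random. We run the chain for
$t\in\mathbb Z$, with the $\lambda_i(t)$ independent of the past
$\mathcal F_t$, and we set $W_0=1$. The ranked sizes are
$y_{(1)}\ge y_{(2)}\ge\cdots$.

Limits refer to $N\to\infty$, and $\oP$ to convergence in probability. The
letter $K$ denotes constants independent of $N$. We write
$\Gamma_1<\Gamma_2<\cdots$ for the points of a unit Poisson process on
$(0,\infty)$.

The growth rate is $\gamma_N=\av{\log R_0}$. With $p_i=y_i(0)/N$, we have
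$\sum p_i\lambda_i\le R_0\le\sum p_i\lambda_i+c$. By concavity of the
logarithm,
\begin{equation}\label{UI}
|\log R_0|\le c+\sum_i p_i\big(\lambda_i+|\log\lambda_i|\big).
\end{equation}
The weights $p_i$ sum to one and are independent of the
$\lambda_i=\lambda_i(0)$. Hence $\log R_0$ is uniformly integrable over all $N$
and bounded $c$.

Given a growth factor $R$, to be chosen below, put $a=\lambda/R$, $b=c/R$,
$v_i(t)=w_i(t)/R^t$ and $M_t=W_t/R^t$. In this frame each walker solves
\begin{equation}\label{rec}
v(t+1)=F\big(a(t)v(t),\,bM_t\big).
\end{equation}
We say that such a $v$ is \emph{driven by} $M$. Define
\[
A(j,t)=a(j)\cdots a(t-1),\qquad U(j,t)=\sum_{j<r\le t}A(r,t),
\]
with $A(t,t)=1$, and with an index $i$ when we refer to walker $i$. Iterating
(\ref{rec}) gives
\begin{equation}\label{sand}
A(j,t)v(j)\le v(t)\le A(j,t)v(j)+b\sum_{j<r\le t}A(r,t)M_{r-1}.
\end{equation}
Our main tool is a variant of the fact that monotone homogeneous maps do not
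amplify relative errors \cite{CT}.

\begin{lemma}\label{comp}
Let $v$ and $v'$ have the same multipliers and be driven by $M$ and $M'$. If
$\theta>0$ and $M_r\le\theta M'_r$ for $j\le r<t$, then
\[
v(t)\le\theta v'(t)+A(j,t)\big(v(j)-\theta v'(j)\big)_+ .
\]
\end{lemma}
\begin{proof}
By homogeneity, $\theta v'$ is driven by $\theta M'$. By monotonicity and the
Lipschitz property, the step from $r$ to $r+1$ multiplies $(v-\theta v')_+$ by
at most $a(r)$.
\end{proof}

\subsection{Mean-field analysis}

Until section \ref{vanish}, $c>0$ is fixed. We first use the classical
one-variable theory to identify the candidate limit. Replacing $R_t$ in
(\ref{ychain}) by a constant $x>\av\lambda$ gives
\[
Y^x(t+1)=F\big(\lambda(t)Y^x(t),c\big)/x .
\]
Let $Y^{x,n}$ be the value at time $0$ of the solution started from zero at
time $-n$. It increases with $n$, and the limit defines a stationary solution
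$Y^x$ with
\[
\frac cx\,\sup_{k\ge0}\frac{\lambda(-1)\cdots\lambda(-k)}{x^k}\le Y^x(0)\le
\frac cx\sum_{k\ge0}\frac{\lambda(-1)\cdots\lambda(-k)}{x^k}.
\]
Its mean $g(x)$ is therefore at most $c/(x-\av\lambda)$. The Lipschitz property
gives $g(x)-\av{Y^{x,n}}\le(\av\lambda/x)^ng(x)$, so $g$ is continuous. It is
strictly decreasing, because $xY^x$ is nonincreasing in $x$. Averaging the
recursion yields
\begin{equation}\label{balance}
\av{G(\lambda Y^x,c)}=(x-\av\lambda)\,g(x).
\end{equation}

At $x=\av\lambda$, the products under the supremum form a martingale of mean
one which tends to zero, so their supremum is not integrable. Thus
$g(x)\to\infty$ as $x\downarrow\av\lambda$, and there is a unique
$R>\av\lambda$ with
\begin{equation}\label{defR}
g(R)=1 .
\end{equation}
Since $g$ is proportional to $c$, $R$ decreases to $\av\lambda$ as
$c\downarrow0$.

We use this $R$ as our frame and write $Y=Y^R$. It is driven by the constant
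$1$, and $Y\ge b$ shows that $b\le1$. We assume that
\begin{equation}\label{H3}
\PP(\lambda>R)>0 .
\end{equation}
This holds for every $c$ if $\lambda$ is unbounded, and for small $c$ in all
cases. Put $\rho=\av a<1$. By convexity there is a unique $\mu>1$ with
\begin{equation}\label{defmu}
\av{a^\mu}=1,\qquad\text{that is,}\qquad\av{\lambda^\mu}=R^\mu .
\end{equation}
For $0<q<\mu$ we have $\av{a^q}<1$, so $Y$ and $U(-\infty,0)$ have finite
moments of order $q$.

Goldie's theorem \cite[Cor.~2.4]{Goldie} states the following for a multiplier
$a$ as above. Let $\Phi$ be a random map, and let $Y\ge0$ be independent of
$(\Phi,a)$ and have the law of $\Phi(Y)$. If $\Phi(Y)^\mu-(aY)^\mu$ is
integrable, then $u^\mu\PP(Y>u)$ tends to its mean divided by
$\mu\av{a^\mu\log a}$. In our case the difference lies between $0$ and
$\mu b(aY+b)^{\mu-1}$. By (\ref{balance}) it is not identically zero. Therefore
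\begin{equation}\label{defC}
\PP(Y>u)\sim Cu^{-\mu},\qquad
C=\frac{\av{F(aY,b)^\mu-(aY)^\mu}}{\mu\av{a^\mu\log a}}\in(0,\infty).
\end{equation}
The same theorem applies to $U(-\infty,0)$. Hence, for all $u>0$ and $j<t$,
\begin{equation}\label{tails}
\PP(Y>u)\le Ku^{-\mu},\qquad\PP\big(U(j,t)>u\big)\le Ku^{-\mu}.
\end{equation}

\subsection{Exact analysis}

The preceding calculation does not show that the finite system settles in this
state. Over an infinite time, a few walkers might capture a finite share of the
total. We now exclude this. Let $Y_i(t)$ be the copy of $Y(t)$ built from the
multipliers of walker $i$. These copies are independent.

\begin{theorem}\label{t1}
Fix $c$ and assume (H1), (H2) and (\ref{H3}). Then $\gamma_N\to\log R$, and
\[
\max_{1\le i\le N}\Big|\frac{y_i(0)}{Y_i(0)}-1\Big|\to0
\quad\text{in probability.}
\]
In particular, the variables $y_{(k)}/(CN)^{1/\mu}$, $k\ge1$, converge jointly
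in law to $\Gamma_k^{-1/\mu}$.
\end{theorem}

Fix $p$ with $1<p<\min(\mu,2)$, and put $T=\lceil(\log N)^2\rceil$. Call an
event \emph{exceptional} if its probability decays faster than every power of
$N$. We shall use the inequality of von Bahr and Esseen \cite{vBE}: for
independent centred variables,
\begin{equation}\label{vBE}
\Big\langle\Big|\sum_i\xi_i\Big|^p\Big\rangle\le2\sum_i\av{|\xi_i|^p}.
\end{equation}

\begin{lemma}\label{apriori}
Outside an exceptional event, $y_1(T)\le KU_1(0,T)$. Consequently
$\av{y_1^p}\le K$.
\end{lemma}
\begin{proof}
For $0\le j<t\le T$, let $Y_i(j,t)\le Y_i(t)$ be the solution driven by $1$ and
started from zero at time $j$. Let $B(j,t)$ be its average over $i$. The mean
of $B(j,t)$ is at least $1-\rho^{t-j}$. Since $e^{-x}\le1-x+x^p$ for $x\ge0$,
Chernoff's bound with parameter $N^{-1/2}$ gives
\[
\PP\big(B(j,t)<1-\rho^{t-j}-1/T\big)\le
\exp\big(-N^{1/2}/T+N^{1-p/2}\av{Y^p}\big).
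\]
The union of these events over $j$ and $t$ is exceptional, and we discard it.

Lemma \ref{comp} gives $v_i(t)\ge Y_i(j,t)\min_{j\le r<t}M_r$. Averaging over
$i$, we get $M_t\ge B(j,t)\min_{j\le r<t}M_r$. By induction on $t$, for large
$N$,
\[
M_T\ge M_j\prod_{n=1}^{T}\big(1-\rho^n-1/T\big)\ge M_j/K
\qquad(0\le j<T).
\]
Dividing (\ref{sand}) by $M_T$ and using $y_1(0)\le N$, we find
\[
y_1(T)\le K\big[NA_1(0,T)+U_1(0,T)\big].
\]
The first term in brackets has mean $N\rho^T$, so it exceeds $1$ only on an
exceptional event. The second is at least $1$. This proves the first claim.

With (\ref{tails}), it gives $\PP(y_1>u)\le Ku^{-\mu}$ for $u\le N$. The
probability vanishes for $u>N$, and the moment bound follows.
\end{proof}

\begin{lemma}\label{select}
$\av{|y_1(0)-Y_1(0)|}\to0$.
\end{lemma}
\begin{proof}
With all variables taken at time $0$,
\[
R_0=\frac1N\sum_i\lambda_iy_i+\frac1N\sum_iG(\lambda_iy_i,c).
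\]
The first term tends to $\av\lambda$ in probability, by Lemma \ref{apriori} and
(\ref{vBE}) applied given $\mathcal F_0$. The second lies in $[0,c]$. Hence
$R^+=\inf\{x:\PP(R_0>x)\to0\}$ is finite and at least $\av\lambda$.

Fix $x>R^+$ and $n\ge1$. By stationarity, $R_{-n},\dots,R_{-1}$ are all at most
$x$ with probability tending to one. On this event (\ref{ychain}) gives
\begin{equation}\label{minor}
y_i(0)\ge Y_i^{x,n}\quad\text{for all }i .
\end{equation}
Since $G$ is nonincreasing in its first argument, the law of large numbers
yields $R^+\le\av\lambda+\av{G(\lambda Y^{x,n},c)}$. Suppose that $R^+>R$.
Letting $n\to\infty$ and then $x\downarrow R^+$, we get from (\ref{balance})
\[
R^+-\av\lambda\le(R^+-\av\lambda)\,g(R^+).
\]
This is impossible, because $g(R^+)<1$.

So (\ref{minor}) applies to every $x>R$, and
\[
\limsup_N\av{(Y_1(0)-y_1(0))_+}\le1-\av{Y^{x,n}}.
\]
The right side tends to zero as $n\to\infty$ and $x\downarrow R$. Finally,
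$y_1$ and $Y_1$ both have mean one, so $\av{|y_1-Y_1|}=2\av{(Y_1-y_1)_+}$.
\end{proof}

Lemma \ref{select} provides no rate. None is needed, because the errors made
at successive times merely add.

\begin{lemma}\label{add}
Let $M^*_t\ge1$ with $M^*_0=1$, and let $v_i^*$ be driven by $M^*$ with
$v^*_i(0)=Y_i(0)$. For $\varepsilon\ge0$ put
\begin{align*}
\Delta_i&=\big(|y_i(0)-Y_i(0)|-\varepsilon Y_i(0)\big)_+,\\
e_t&=\Big|\frac1N\sum_iv_i^*(t)-M_t^*\Big|+\frac1N\sum_iA_i(0,t)\Delta_i .
\end{align*}
If $\eta=\varepsilon+e_1+\dots+e_T<1$, then for $0\le t\le T$ and all $i$,
\begin{gather*}
1-\eta\le M_t/M_t^*\le e^\eta,\\
(1-\eta)v_i^*(t)-A_i(0,t)\Delta_i\le v_i(t)\le
e^\eta v_i^*(t)+A_i(0,t)\Delta_i .
\end{gather*}
\end{lemma}
\begin{proof}
Let $\eta_t=\varepsilon+e_1+\dots+e_t$. Both lines hold at time $0$ with
$\eta_0$ in place of $\eta$. Suppose the first holds with $\eta_{t-1}$ at all
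times before $t$. Lemma \ref{comp}, used in both directions, gives the second
at time $t$ with $\eta_{t-1}$. Averaging over $i$ and using $M_t^*\ge1$, we
obtain
\[
1-\eta_{t-1}-e_t\le M_t/M^*_t\le e^{\eta_{t-1}}(1+e_t).
\]
This gives the first line at time $t$ with $\eta_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Lemma \ref{add} with $M^*=1$, $v_i^*=Y_i$ and $\varepsilon=0$. By
(\ref{vBE}) and Lemma \ref{select},
\[
\av\eta\le KTN^{1/p-1}+\av{\Delta_1}/(1-\rho)\to0 .
\]
Also, $\max_iA_i(0,T)\Delta_i$ has mean at most $2N\rho^T$, while
$Y_i(T)\ge b$. Since $y_i(T)=v_i(T)/M_T$, the uniform approximation holds at
time $T$. By stationarity it holds at time $0$.

Next, $R_0/R=M_1\to1$ in probability, so $\gamma_N\to\log R$ by (\ref{UI}). The
last assertion is the classical limit for the largest of $N$ independent
variables with tail (\ref{defC}).
\end{proof}

\subsection{Response of the population to one large walker}

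The largest relative size is typically of order $N^{1/\mu}\ll N$. The
truncation therefore concerns rare events, about which Theorem \ref{t1} says
nothing. To describe them, we add one large walker to an infinite population.

Let $z_t\ge0$ be the contribution of this walker to the mean. For now, $z$ is
deterministic and vanishes for $t\le t_0$. Define $M_t[z]$ recursively by
\begin{equation}\label{response}
M_t[z]=\av{V(t)}+z_t,\qquad V(t+1)=F\big(a(t)V(t),\,bM_t[z]\big),
\end{equation}
with $V(t)=Y(t)$ for $t\le t_0$. Write $\|z\|_t=\sum_{j\le t}|z_j|$.

\begin{lemma}\label{resp}
$M_t[z]$ is nondecreasing in $z$, and
\begin{itemize}
\item[(i)] $1+z_t\le M_t[z]\le1+\|z\|_t$;
\item[(ii)] $|\log M_t[z']-\log M_t[z]|\le\|z'-z\|_t$;
\item[(iii)] $M_t[kz]\le\big(k-(k-1)e^{-\|z\|_t}\big)M_t[z]$ for real $k>1$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\theta\ge1$ and $M_j[z']\le\theta M_j[z]$ for all $j<t$. Lemma
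\ref{comp} gives
\[
M_t[z']-z'_t\le\theta\,(M_t[z]-z_t).
\]
Each claim follows from this by induction on $t$. Taking $z'\le z$ and
$\theta=1$ gives monotonicity. Since $M_t[0]=1$, it also gives the lower bound
in (i). In general we get $M_t[z']/M_t[z]\le\theta+|z'_t-z_t|$. Hence
$M_t[z']/M_t[z]\le1+\|z'-z\|_t$, which gives (ii) and the upper bound in (i).
For $z'=kz$ and $\theta\le k$, we get
\[
k-\frac{M_t[kz]}{M_t[z]}\ge(k-\theta)\Big(1-\frac{z_t}{M_t[z]}\Big)
\ge\frac{k-\theta}{1+z_t}\ge(k-\theta)e^{-z_t},
\]
which gives (iii).
\end{proof}

By (ii), $M_0[z]$ extends continuously to all nonnegative summable sequences
$(z_t)_{t\le0}$, and the lemma remains true for them.

The relevant sequence is the past of a walker which has just become large. Let
$\tilde a_1,\tilde a_2,\dots$ be i.i.d.\ with the tilted law
$\PP(\tilde a\in dx)=x^\mu\,\PP(a\in dx)$, and put
\[
\zeta_0=1,\qquad\zeta_{-n}=\frac1{\tilde a_1\cdots\tilde a_n},\qquad
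Q=\sum_{n\ge0}\zeta_{-n}.
\]
This is the backward tail chain of extreme value theory \cite{JS}. Since
$\av{1/\tilde a}=\av{a^{\mu-1}}<1$, $Q$ has a finite mean.

A walker with past $x\zeta$ owns the share $x/M_0[x\zeta]$ of the total. By
(ii) and (iii), this share is continuous and strictly increasing in $x$. Let
$x_s$ be the value of $x$ at which it equals $s$, with $x_s=\infty$ if there is
none. The truncation function is
\begin{equation}\label{Theta}
\Theta(s)=\big\langle(s/x_s)^\mu\big\rangle\quad(s>0),\qquad\Theta(0)=1 .
\end{equation}
The ratio $s/x_s$ is continuous in $s$, and equals $1/M_0[x_s\zeta]$ when $x_s$
is finite. By (i), it lies between $(1-sQ)_+$ and $(1-s)_+$. Thus $\Theta$ is
continuous and nonincreasing, and
\begin{equation}\label{Thb}
\big\langle(1-sQ)_+^\mu\big\rangle\le\Theta(s)\le(1-s)_+^\mu .
\end{equation}

\subsection{Exact derivation of the truncated tail}

\begin{theorem}\label{t2}
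Under the assumptions of Theorem \ref{t1}, for every sequence $u_N\to\infty$,
\[
\sup_{u\ge u_N}\big|\,u^\mu\,\PP(y_1>u)-C\,\Theta(u/N)\,\big|\to0 .
\]
In particular, for $u\to\infty$, the pure power law $\PP(y_1>u)\sim Cu^{-\mu}$
holds if and only if $u/N\to0$.
\end{theorem}

\begin{proof}
Both terms vanish for $u\ge N$. By compactness and continuity of $\Theta$, it
suffices to treat a sequence $u\to\infty$ with $u\le N$ and $u/N\to s$. Put
$z_t=Y_1(t)/N$ for $t\ge1$ and $z_t=0$ otherwise. Define
\[
M_t^*=M_t[z],\qquad y^*=Y_1(T)/M_T^* .
\]
These depend only on the multipliers of walker 1.

\medskip
\emph{Step 1: replacing $y_1(T)$ by $y^*$.}
By Lemma \ref{apriori}, and by (\ref{sand}) applied to $Y_1$, there is a
constant $K_0$ such that $y_1(T)$ and $Y_1(T)$ are at most $K_0U_1(0,T)$
outside an exceptional event. Let $E=\{K_0U_1(0,T)>u\}$. By (\ref{defC}) and
(\ref{tails}), $\PP(E)$ is of exact order $u^{-\mu}$.

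We work conditionally on $E$. This does not change the joint law of
$\mathcal F_0$ and of the multipliers of the other walkers. It also lets us
discard any event of unconditional probability $o(u^{-\mu})$. We apply Lemma
\ref{add} with $\varepsilon=|y_1(0)/Y_1(0)-1|$, so that $\Delta_1=0$, and we
check that $\eta=\oP(1)$.

First, $\varepsilon=\oP(1)$ by Theorem \ref{t1}. As in the proof of that
theorem, the terms containing $\Delta_i$, $i\ge2$, contribute $\oP(1)$ in
total.

Second, $\max_{1\le t\le T}Y_1(t)>NT$ has probability
$O(T^{1-\mu}N^{-\mu})=o(u^{-\mu})$. We may therefore assume that
$M^*_t\le1+T^2$ for $t\le T$. Given all the multipliers of walker 1, the
$v_i^*(t)$ with $i\ge2$ are i.i.d.\ with mean $M_t^*-z_t$. By Lemma \ref{comp}
they are at most $(1+T^2)Y_i(t)$. By (\ref{vBE}), the conditional mean of
\[
\sum_{t=1}^T\Big|\frac1N\sum_{i\ge2}v_i^*(t)-(M_t^*-z_t)\Big|
\]
is $O(T^3N^{1/p-1})$, which tends to zero.

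Third, we bound the effect of walker 1 on itself. The Lipschitz property in
both arguments and Lemma \ref{resp}(i) give
\[
0\le v_1^*(t)-Y_1(t)\le\sum_{0<r\le t}A_1(r,t)(M^*_{r-1}-1)
\le\frac1N\sum_{0<j<t}Y_1(j)U_1(j,t).
\]
The factors $Y_1(j)$ and $U_1(j,t)$ are independent, with bounded moments of
order $3\mu/4$. Since $u\le N$,
\[
\PP\big(Y_1(j)U_1(j,t)>uN^{1/2}\big)\le K(uN^{1/2})^{-3\mu/4}
\le Ku^{-\mu}N^{-\mu/8}.
\]
We can discard these events for all $T^2$ pairs $(j,t)$. Then
$v_1^*(t)-Y_1(t)\le TuN^{-1/2}$ for all $t\le T$. Hence
$\sum_{t=1}^T|v_1^*(t)/N-z_t|\le T^2N^{-1/2}$.

These three estimates give $\eta=\oP(1)$. By Lemma \ref{add}, conditionally on
$E$,
\[
y_1(T)=\big(1+\oP(1)\big)\frac{v_1^*(T)}{M_T^*}
=\big(1+\oP(1)\big)\big(y^*+\oP(u)\big).
\]
Up to an exceptional event, $E$ contains $\{y_1(T)>u\}$ and $\{y^*>u\}$.
Therefore, for every $\delta\in(0,1)$,
\begin{equation}\label{step1}
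\begin{split}
\PP\big(y^*>(1+\delta)u\big)-o(u^{-\mu})&\le\PP\big(y_1(T)>u\big)\\
&\le\PP\big(y^*>(1-\delta)u\big)+o(u^{-\mu}).
\end{split}
\end{equation}

\medskip
\emph{Step 2: the tail of $y^*$.}
We drop the index 1 and allow any finite limit $s$ of $u/N$. Let $X$ be
independent of $\zeta$, with $\PP(X>x)=x^{-\mu}$ for $x\ge1$. We claim that,
given $Y(T)>u$,
\begin{equation}\label{tailchain}
\big(Y(T)/u,\ (z_{T+t})_{t\le0}\big)\to(X,\,sX\zeta)
\quad\text{in law in }\mathbb R\times\ell^1 .
\end{equation}

Fix $n\ge1$. By (\ref{sand}), for $0\le j\le n$, $Y(T-j)$ differs from
$A(T-n,T-j)Y(T-n)$ by at most $U(T-n,T-j)$. The latter has all its moments, so
it exceeds $\sqrt u$ with probability $o(u^{-\mu})$. Now use (\ref{defC}),
(\ref{tails}) and dominated convergence, as in Breiman's lemma \cite{Breiman}.
For $x>0$ and Borel sets $D$,
\begin{multline*}
u^\mu\,\PP\big(A(T-n,T)Y(T-n)>xu,\ (a(T-1),\dots,a(T-n))\in D\big)\\
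\to Cx^{-\mu}\,\PP\big((\tilde a_1,\dots,\tilde a_n)\in D\big).
\end{multline*}
This proves (\ref{tailchain}) for finitely many coordinates.

It remains to control the distant past. If $\sum_{n<j<T}z_{T-j}>\delta$, then
$Y(T-j)>h_j=\delta N/j^2$ for some $j$ in this range. If also $Y(T)>u$, then by
(\ref{sand}) either $U(T-j,T)$ or $A(T-j,T)Y(T-j)$ exceeds $u/2$. By
independence and (\ref{tails}), for a given $j$ this has probability at most
\[
Kh_j^{-\mu}u^{-\mu}+\frac{2\rho^j}u\av{Y\mathbf 1_{Y>h_j}}
\le Ku^{-\mu}\Big[\Big(\frac{T^2}{\delta N}\Big)^{\mu}
+\rho^j\Big(\frac{j^2u}{\delta N}\Big)^{\mu-1}\Big].
\]
The sum of the brackets over $n<j<T$ tends to zero when $N\to\infty$ and then
$n\to\infty$. This proves (\ref{tailchain}).

By Lemma \ref{resp}(ii), given $Y(T)>u$, the ratio $y^*/u$ converges in law to
$X/M_0[sX\zeta]$. For $s>0$, this limit exceeds $1$ exactly when $X>x_s/s$,
which has probability $\Theta(s)$. It equals $1$ with probability zero. For
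$s=0$, the limit is $X>1$. Since $y^*\le Y(T)$, we conclude that
$u^\mu\PP(y^*>u)\to C\Theta(s)$.

We insert this in (\ref{step1}) and let $\delta\to0$. The last assertion of the
theorem follows from (\ref{Thb}).
\end{proof}

\subsection{Relation with Kesten variables and with the reflecting barrier}

For $F(a,b)=a+b$, equation (\ref{defR}) gives $R=\av\lambda+c$, so that
$b=1-\rho$. Equation (\ref{response}) becomes $\av{V(t+1)}=\av{V(t)}+bz_t$.
Therefore $M_0[x\zeta]=1+x(1-b+bQ)$, and
\[
\Theta(s)=\big\langle\big(1-s(1-b+bQ)\big)_+^\mu\big\rangle .
\]
The truncation is thus governed by a second Kesten variable $Q$, whose
multiplier is $1/\tilde a$.

For $F=\max$, $\log(Y/b)$ is the maximum of a random walk with steps $\log a$.
If $S_n$ denotes this walk, Spitzer's identity \cite{Spitzer} gives
$\log\av{Y/b}=\sum_{n\ge1}n^{-1}\av{(e^{S_n}-1)_+}$. The growth factor is
therefore the root of
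\begin{equation}\label{spitzer}
\log\frac Rc=\sum_{n\ge1}\frac1n
\Big\langle\Big(\frac{\lambda_1\cdots\lambda_n}{R^n}-1\Big)_+\Big\rangle ,
\end{equation}
and $\mu$ follows from (\ref{defmu}).

\subsection{Generalization to a vanishing barrier}\label{vanish}

A fixed $c$ always gives $\mu>1$. Smaller exponents appear when $c$ decreases
with $N$. No mean-field solution is then available to compare with.

\begin{theorem}\label{t3}
Assume (H1) and (H2). Let $c=c_N\to0$ with
\[
\frac{\log N}{\log(N/c_N)}\to\mu\in(0,1].
\]
Then $\gamma_N\to\mu^{-1}\log\av{\lambda^\mu}$, and the stationary state has
the following properties.
\begin{itemize}
\item[(a)] $y_{(k)}=c\,(N/k)^{1/\mu}N^{\oP(1)}$, uniformly in $1\le k\le N$.
\item[(b)] If $k\to\infty$ and $k\le N^{1-\varepsilon}$ for some
$\varepsilon\in(0,1)$, then $y_{(\lceil xk\rceil)}/y_{(k)}\to x^{-1/\mu}$ in
probability for every $x>0$.
\item[(c)] The ratios $y_{(k)}/y_{(1)}$, $k\ge1$, converge jointly in law to
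$(\Gamma_1/\Gamma_k)^{1/\mu}$.
\item[(d)] If $\mu<1$, the shares $y_{(k)}/N$ converge jointly in law to
$\Gamma_k^{-1/\mu}/\sum_j\Gamma_j^{-1/\mu}$. This is the Poisson--Dirichlet
distribution with parameters $(\mu,0)$ \cite{PY}.
\end{itemize}
\end{theorem}

We now choose the frame $R=\av{\lambda^\mu}^{1/\mu}$, so that again
$\av{a^\mu}=1$. Put
\[
\ell=\log N,\qquad\psi(q)=\log\av{a^q},\qquad J(q)=q\psi'(q)-\psi(q).
\]
The function $\psi$ is strictly convex and vanishes at $0$ and $\mu$. Hence
$m=\psi'(\mu)>0$, $J(\mu)=\mu m$ and $J'>0$. Let $S_n$ be a sum of $n$
independent copies of $\log a$. Petrov's theorem \cite{Petrov} states that,
under (H1),
\begin{equation}\label{petrov}
\PP\big(S_n\ge n\psi'(q)\big)\sim\frac{e^{-nJ(q)}}{q\sqrt{2\pi n\psi''(q)}}
\qquad(n\to\infty),
\end{equation}
uniformly for $q$ in compact subsets of $(0,\infty)$.

We first show that the barrier moves steadily over times of order $\ell$.

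\begin{lemma}\label{steady}
We have $\gamma_N\to\log R$. For every fixed $H$,
$\max_{0\le t\le H\ell}|\log M_t|=\oP(\ell)$.
\end{lemma}
\begin{proof}
The upper bound uses fractional moments, as in the theory of multiplicative
cascades \cite{KP}. Take $q\in(\mu,1]$ if $\mu<1$, and $q=1$ if $\mu=1$. In
both cases $N(c/N)^q\to0$. Let $Z_t=\sum_iw_i(t)^q$. Subadditivity of
$x\mapsto x^q$ gives
\[
\av{Z_{t+1}\mid\mathcal F_t}\le\big(\av{\lambda^q}+N(c/N)^q\big)Z_t .
\]
Also $Z_0\le N$, and $qt\gamma_N\le\log\av{Z_t}$ by Jensen's inequality. Let
$t\to\infty$, then $N\to\infty$, then $q\downarrow\mu$. We obtain
$\limsup\gamma_N\le\log R$.

For the lower bound, $v_i(1)\ge b$ implies $M_n\ge(b/N)\max_iA_i(1,n)$. Let
$n\sim\tau\ell$ with $\tau=1/J(q)$, where $q$ is now any number near $\mu$. For
$0<q'<q$, (\ref{petrov}) shows that $N\PP(S_{n-1}\ge(n-1)\psi'(q'))\to\infty$.
Since the $A_i$ are independent,
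\[
\frac{\log M_n}\ell\ge\frac{\psi'(q)}{J(q)}-\frac1\mu-\oP(1)
=\frac{\psi(q)+(\mu-q)\psi'(q)}{\mu J(q)}-\oP(1).
\]
The numerator is $O((q-\mu)^2)$, because $\psi(\mu)=0$. Thus, for $\tau$ near
$\tau_*=1/J(\mu)$,
\begin{equation}\label{quad}
\log M_n\ge-K(\tau-\tau_*)^2\ell-\oP(\ell).
\end{equation}

Now let $n\sim L\ell$ with $L$ large and fixed. Cut $[0,n]$ into
$\lfloor L/\tau_*\rfloor$ nearly equal blocks. Each has $\tau-\tau_*=O(1/L)$.
By stationarity, we may add up (\ref{quad}) over the blocks. This gives
\[
\log M_n\ge-K\ell/L-\oP(\ell),
\]
with $K$ independent of $L$. By (\ref{UI}), the variables $(\log M_n)/n$ are
uniformly integrable. So the negative part of $\log M_n$ has mean at most
$K\ell/L+o(\ell)$. Since $\av{\log M_n}=n(\gamma_N-\log R)$ and $L$ is
arbitrary, $\gamma_N\to\log R$. It follows in turn that
\[
\av{|\log M_n|}\le2K\ell/L+o(\ell).
\]

For $t=\lfloor x\ell\rfloor$ with $x$ fixed, write
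$\log M_t=\log M_{t+n}-\log(M_{t+n}/M_t)$. The last bound applies to both
terms. Letting $L\to\infty$ gives $\av{|\log M_t|}=o(\ell)$.

The lemma therefore holds on any grid of mesh $\delta\ell$. Let
$D_t=|\log(R_t/R)|$. Between two grid points, $\log M_t$ varies by at most
\[
B(\delta\ell+1)+\sum_{t\le H\ell}D_t\mathbf 1_{D_t>B},
\]
for any $B>0$. By uniform integrability, the mean of this bound is an
arbitrarily small multiple of $\ell$ if we take $B$ large and then $\delta$
small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(a)]
Let $0<q<\mu$, so that $\av{a^q}<1$. Take $n=\lfloor H\ell\rfloor$, with $H$ so
large that $(N/b)^q\av{a^q}^n\le1$. By (\ref{sand}) and Lemma \ref{steady},
simultaneously for all $i$,
\[
y_i(n)\le cN^{\oP(1)}B_i,\qquad B_i=(N/b)A_i(0,n)+U_i(0,n).
\]
Subadditivity gives $\av{B_i^q}\le K$. Hence
$kB_{(k)}^q\le\sum_iB_i^q\le N^{1+\oP(1)}$ for all $k$. Letting $q\uparrow\mu$
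gives the upper bound.

For $0<\alpha<1$, let $n=\lfloor\alpha\ell/(\mu m)\rfloor$. By (\ref{petrov}),
the independent events $A_i(1,n+1)\ge e^{mn}$ have probability
$N^{-\alpha+o(1)}$. So $N^{1-\alpha+\oP(1)}$ of them occur. For these indices,
\[
y_i(n+1)\ge be^{mn}/M_{n+1}=cN^{\alpha/\mu+\oP(1)}.
\]
Moreover $y_i(1)\ge b/M_1$ for all $i$, which covers $\alpha=0$. The lower
bound follows from stationarity and the monotonicity of $y_{(k)}$ in $k$, using
a fine finite grid of values of $\alpha$.
\end{proof}

To pass from (a) to exact limits, we let the walkers move freely for a short
time. Ruzmaikina and Aizenman \cite{RA} used free motion to show that
quasi-stationary leading edges are mixtures of exponential Poisson processes.
In their setting the exponent is arbitrary. Here (a) fixes it.

\begin{proof}[Proof of Theorem \ref{t3}(b)--(d)]
Let $k$ be as in (b). For (c) and (d), take $k=1$ and $\varepsilon=1/2$. Fix
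$0<\beta<\varepsilon/2$, with $1+\beta<1/\mu$ if $\mu<1$.

\medskip
\emph{Step 1: free motion.}
Let $n=\lfloor\tau\ell\rfloor$ and $q=4/\beta$. For a small fixed $\tau>0$,
Minkowski's inequality gives $\av{U(0,n)^q}\le n^q\av{a^q}^n\le N^{1/2}$ for
large $N$. Thus $\max_iU_i(0,n)\le N^{\beta/2}$ with probability tending to
one. Put
\[
\xi_i=\log(y_i(0)/b),\qquad X_i=\xi_i+\log A_i(0,n).
\]
By (\ref{sand}) and Lemma \ref{steady}, with probability tending to one,
\begin{equation}\label{free}
0\le v_i(n)/b-e^{X_i}\le N^\beta\quad\text{for all }i .
\end{equation}
The same bounds hold for the ranked values. For ranks $j=O(k)$, (a) and Lemma
\ref{steady} give $v_{(j)}(n)/b=(N/j)^{1/\mu}N^{\oP(1)}$, which is much larger
than $N^\beta$. It therefore suffices to prove (b) and (c) for the $e^{X_i}$.
These are independent given $\mathcal F_0$.

\medskip
\emph{Step 2: the conditional profile is exponential.}
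Let $\bar F(d)=\PP(S_n\ge d)$. The conditional mean number of the $X_i$ in
$[x,\infty)$ is
\[
\Psi(x)=\sum_i\bar F(x-\xi_i).
\]
We claim that for every real $h$ and every $\delta>0$ there is $\kappa>0$ such
that, with probability tending to one,
\begin{equation}\label{key}
|\Psi(x+h)-e^{-\mu h}\Psi(x)|\le\delta\Psi(x)+N^{1-\kappa}e^{-\mu x}
\quad\text{for all }x .
\end{equation}

Since $J'(q)=q\psi''(q)$, (\ref{petrov}) gives
$\bar F(d+h)/\bar F(d)=e^{-qh}+o(1)$ when $d/n=\psi'(q)$, uniformly for $q$
near $\mu$. So there is $\delta'\in(0,m/2)$ such that this ratio is within
$\delta$ of $e^{-\mu h}$ whenever $|d/n-m|\le2\delta'$ and $N$ is large. The
indices for which $d=x-\xi_i$ lies in this range produce the first term in
(\ref{key}).

For $|d/n-m|\ge\delta'$, we use Chernoff's bound
$\bar F(d)\le e^{-qd+n\psi(q)}$ with $q=\mu\pm\omega$, the sign being that of
$d/n-m$. For small $\omega>0$ it gives
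\begin{equation}\label{chern}
\bar F(d)\le e^{-\mu d}e^{-n(\omega\delta'-K\omega^2)}
\le e^{-\mu d}N^{-2\kappa}
\end{equation}
for some $\kappa>0$. For the remaining indices, this applies to both $d$ and
$d+h$. By (a), $\sum_ie^{\mu\xi_i}=N^{1+\oP(1)}$. These indices therefore
produce the second term, and (\ref{key}) is proved.

\medskip
\emph{Step 3: locating rank $k$.}
Let $x_*=\sup\{x:\Psi(x)\ge k\}$, which is $\mathcal F_0$-measurable. Then
$\Psi(x_*)\ge k>\Psi(x_*+h)$ for all $h>0$. By Markov's inequality,
\[
\PP\big(X_{(2k)}<x_*+1\mid\mathcal F_0\big)\ge\tfrac12 .
\]
Step 1 shows that $X_{(2k)}=\mu^{-1}\log(N/k)+\oP(\ell)$. Hence
\begin{equation}\label{xstar}
x_*\ge\mu^{-1}\log(N/k)-\oP(\ell).
\end{equation}
At $x=x_*$, the last term of (\ref{key}) is therefore $\oP(k)$. It follows that
$\Psi(x_*+h)/\Psi(x_*)\to e^{-\mu h}$ in probability. Taking $h>0$ small shows
that $\Psi(x_*)/k\to1$. Thus, for every $h$,
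\begin{equation}\label{prof}
\Psi(x_*+h)/k\to e^{-\mu h}\quad\text{in probability.}
\end{equation}

\medskip
\emph{Step 4: the limits.}
The number of $X_i$ in $[x_*+h,\infty)$ has a conditional variance no larger
than its conditional mean. If $k\to\infty$, this number is therefore
$k(e^{-\mu h}+\oP(1))$. Hence $X_{(\lceil xk\rceil)}-x_*\to-\mu^{-1}\log x$,
which proves (b).

Let $k=1$. The largest term in the sum $\Psi(x_*+h)$ tends to zero in
probability. Indeed, terms with $d\ge mn/2$ are at most $e^{-\mu mn/2}$. The
others have sum $\oP(1)$, by (\ref{chern}) and (\ref{xstar}). We apply the
Poisson limit theorem for independent rare events, conditionally on
$\mathcal F_0$. By (\ref{prof}), on every half-line $[h,\infty)$ the points
$X_i-x_*$ converge to a Poisson process of intensity $\mu e^{-\mu x}dx$. Its
ranked points are $-\mu^{-1}\log\Gamma_j$, which proves (c).

Finally, let $\mu<1$. Use (\ref{key}) with $h=-1$, and with $\delta$ such that
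$\theta=e^\mu+\delta<e$. With probability tending to one, $\Psi(x_*)\le2$ and
\[
\Psi(x_*-j-1)\le\theta\,\Psi(x_*-j)+e^{\mu j}\qquad(j=0,1,\dots).
\]
Then $\Psi(x_*-j)\le(2+j)\theta^j$. For an integer $L$, the conditional mean of
$\sum_ie^{X_i-x_*}\mathbf 1_{X_i<x_*-L}$ is thus at most
$\sum_{j>L}(2+j)\theta^je^{1-j}$. This tends to zero as $L\to\infty$. The
errors in (\ref{free}) add up to at most $N^{1+\beta}$, which is
$\oP(e^{x_*})$ by (\ref{xstar}). So $e^{-x_*}\sum_iv_i(n)/b$ converges to
$\sum_j\Gamma_j^{-1/\mu}$, jointly with its largest terms. This proves (d).
\end{proof}

\section{Discussion}

\subsection{Nature of the solution}

In both regimes, the exponent and the limiting growth rate $\gamma$ satisfy
\begin{equation}\label{final}
\av{\lambda^\mu}=e^{\mu\gamma}.
\end{equation}
This is the equation of \cite{SC}, written in the frame that the population
selects. By Jensen's inequality it implies $\av{\log\lambda}<\gamma$. The
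negative drift, which is a hypothesis for (\ref{one}), is here a conclusion.

The one-variable laws with $\mu>1$ appear as limits. Consider
$w_{t+1}=F(\lambda_tw_t,w_0)$ with $\av\lambda<1$ and stationary mean $\bar w$.
The choice $c=w_0/\bar w$ gives $R=1$ and $Y=w/\bar w$. Theorem \ref{t2} tells
exactly how far this power law survives when the barrier is tied to a finite
population.

\subsection{The exponent $\mu$}

For fixed $c$, equation (\ref{defR}) determines $\gamma$, and (\ref{final})
then determines $\mu$. The exponent depends on the law of $\lambda$, as argued
in \cite{SC}.

For the reflecting barrier, the ratio of the minimal size to the mean is
$b=c/R$. The relation of \cite{LS,SC} behind the first formula in (\ref{MBS})
therefore reads $\mu=1/(1-b)$. It is never exact. Doob's inequality for the
martingale $A(0,n)^\mu$ gives $\PP(Y>bx)\le x^{-\mu}$ for $x\ge1$. The
inequality is strict near $x=1$, since $\PP(Y=b)>0$. Integrating gives
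$1/b<\mu/(\mu-1)$, that is,
\[
1<\mu<\frac1{1-b}.
\]
The exact value is given by (\ref{spitzer}) and (\ref{defmu}).

For a vanishing barrier the roles are exchanged. The numbers $N$ and $c$ fix
$\mu$, and (\ref{final}) determines $\gamma$. The exponent is then independent
of $F$ and of the law of $\lambda$. Zipf's value $\mu=1$ needs no tuning: it
holds whenever $c\to0$ more slowly than every power of $1/N$.

\subsection{Shape of the truncation}

A pure power law density cut at $N$, as postulated in \cite{MBS}, would give
$\Theta(s)=1-s^\mu$. By (\ref{Thb}), the true function is smaller at every
$s\in(0,1)$. Since $\av Q<\infty$, the same bounds show that $1-\Theta(s)$ is
of exact order $s$ as $s\to0$, and not of order $s^\mu$. The reason is that a
large walker inflates the mean against which it is measured.

\subsection{Status of the problem}

Our theorems concern the parallel updating (\ref{model}). The simulations of
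\cite{MBS} update one randomly chosen walker at a time, and we have not treated
that variant. We obtain no rates of convergence, and we have not tried to
weaken the moment assumption in (H1). The corrections to $\mu=1$ in the
crossover region $c\sim1/\log N$, noted in \cite{MBS,BBL}, remain to be
established.

\section{Conclusion}

The power law of repelled multiplicative processes requires neither an external
barrier nor an assumed drift. A population repelled from a fraction of its own
mean creates both. When the fraction is fixed, we have proved that a unique
exponent $\mu>1$ is selected, and we have obtained the tail asymptotics up to
the largest possible size. When the fraction vanishes at most polynomially in
$N$, the ranked sizes follow a power law with the universal exponent
$\lim\log N/\log(N/c)$. This covers Zipf's law and the condensed states in
which a few members own most of the total.

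\begin{thebibliography}{99}

\bibitem{SC} D. Sornette and R. Cont, Convergent multiplicative processes
repelled from zero: power laws and truncated power laws, J. Phys. I France 7,
431--444 (1997).

\bibitem{Kesten} H. Kesten, Random difference equations and renewal theory for
products of random matrices, Acta Math. 131, 207--248 (1973).

\bibitem{Goldie} C.M. Goldie, Implicit renewal theory and tails of solutions of
random equations, Ann. Appl. Probab. 1, 126--166 (1991).

\bibitem{BK} A.A. Borovkov and D.A. Korshunov, Large-deviation probabilities
for one-dimensional Markov chains. Part 1: Stationary distributions, Theory
Probab. Appl. 41, 1--24 (1996).

\bibitem{DKW} D. Denisov, D. Korshunov and V. Wachtel, At the edge of
criticality: Markov chains with asymptotically zero drift, arXiv:1612.01592;
see also arXiv:1312.2201.

\bibitem{BDM} D. Buraczewski, E. Damek and T. Mikosch, \emph{Stochastic Models
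with Power-Law Tails} (Springer, 2016).

\bibitem{LS} M. Levy and S. Solomon, Power laws are logarithmic Boltzmann laws,
Int. J. Mod. Phys. C 7, 595 (1996).

\bibitem{Gabaix} X. Gabaix, Zipf's law for cities: an explanation, Q. J. Econ.
114, 739--767 (1999).

\bibitem{BM} J.-P. Bouchaud and M. M\'ezard, Wealth condensation in a simple
model of economy, Physica A 282, 536--545 (2000).

\bibitem{MBS} O. Malcai, O. Biham and S. Solomon, Power-law distributions and
L\'evy-stable intermittent fluctuations in stochastic systems of many
autocatalytic elements, Phys. Rev. E 60, 1299 (1999).

\bibitem{BBL} M. Bernard, J.-P. Bouchaud and P. Le Doussal, A mean-field theory
for heterogeneous random growth with redistribution, arXiv:2503.23189.

\bibitem{CT} M.G. Crandall and L. Tartar, Some relations between nonexpansive
and order preserving mappings, Proc. Amer. Math. Soc. 78, 385--390 (1980).

\bibitem{vBE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute
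moment of a sum of random variables, $1\le r\le2$, Ann. Math. Statist. 36,
299--303 (1965).

\bibitem{JS} A. Janssen and J. Segers, Markov tail chains, J. Appl. Probab. 51,
1133--1153 (2014).

\bibitem{Breiman} L. Breiman, On some limit theorems similar to the arc-sin
law, Theory Probab. Appl. 10, 323--331 (1965).

\bibitem{Spitzer} F. Spitzer, A combinatorial lemma and its application to
probability theory, Trans. Amer. Math. Soc. 82, 323--339 (1956).

\bibitem{PY} J. Pitman and M. Yor, The two-parameter Poisson--Dirichlet
distribution derived from a stable subordinator, Ann. Probab. 25, 855--900
(1997).

\bibitem{Petrov} V.V. Petrov, On the probabilities of large deviations for sums
of independent random variables, Theory Probab. Appl. 10, 287--298 (1965).

\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, Sur certaines martingales de
Benoit Mandelbrot, Adv. Math. 22, 131--145 (1976).

\bibitem{RA} A. Ruzmaikina and M. Aizenman, Characterization of invariant
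measures at the leading edge for competing particle systems, Ann. Probab. 33,
82--113 (2005).

\end{thebibliography}
\end{document}
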